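\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\erf}{erf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{disc}[theorem]{Discussion}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of touchdown localization]{A short proof of quantitative touchdown localization for the MEMS problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the equation $u_t-u_{xx}=f(x)(1-u)^{-p}$, Esteve and Souplet showed that no touchdown occurs
between two bumps of the permittivity profile $f$, or between a bump and the boundary, provided $f$ stays
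there below an explicit fraction $\rho$ of the height of the bumps.
We give a short proof of their theorem, with the same hypotheses and the same $\rho$.

The type~I estimate is obtained from the joint convexity of $\psi^{p+1}v^{-p}$ and Young's inequality.
Touchdown is then excluded by subtracting a solution of the heat equation from a solution of the
underlying ODE. The same two steps yield a necessary condition for touchdown with no parameters:
$f^{1/(p+1)}\ge e^{T\Delta_\Omega}f^{1/(p+1)}$ at every interior touchdown point.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical problem and physical background}

This note is concerned with the problem
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
u_t-u_{xx}=f(x)(1-u)^{-p}, & t>0,\ x\in\Omega,\\
u=0, & t>0,\ x\in\partial\Omega,\\
u(0,x)=0, & x\in\Omega,
\end{array}\right.
\end{equation}
where $\Omega=(-R,R)$, $p>0$, and $f\ge0$ is H\"older continuous on $\overline\Omega$.
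When $p=2$, it describes an elastic membrane pulled towards a ground plate by an electric field.
The unknown $u$ is the deflection, and $f$ is the permittivity profile of the membrane; see \cite{EGG}.

Let $u$ be the maximal classical solution and $T\in(0,\infty]$ its existence time, so that $0\le u<1$ for $t<T$.
If $T<\infty$, the maximum of $u$ tends to $1$ and the membrane reaches the plate.
We call $x\in\overline\Omega$ a \emph{touchdown point} if $u(t_n,x_n)\to1$ along some sequence $t_n\uparrow T$, $x_n\to x$.

\subsection{Motivation}

One would like to control the place of touchdown through the choice of $f$.
Guo and Souplet \cite{GS} proved that an interior zero of $f$ is never a touchdown point.
Esteve and Souplet extended this to points where $f$ is small \cite{ES2}, and then gave an explicit
threshold in one space dimension \cite{ES}.
The proof in \cite{ES} goes through a family of auxiliary functions and a nonlinear differential inequality
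for their cut-offs. Our aim is to reach the same threshold by a short direct argument.

\subsection{Quantitative results}

Let $\overline{\cot}\,s=\cot s$ for $0<s\le\pi/2$ and $\overline{\cot}\,s=0$ for $s>\pi/2$.
We fix $x_0\in\Omega$ and numbers $\mu,d$ such that
\begin{equation}\label{hyp}
\mu>\mu_1:=\frac{p^p}{(p+1)^{p+1}}\frac{\pi^2}{2},\qquad
d_0:=R-|x_0|-1>\frac{p+1}{\sqrt{p\mu}}\,\overline{\cot}\sqrt{p\mu},\qquad 0<d<d_0.
\end{equation}
To $\tau\in(0,1)$, $\beta\in(d,d_0)$ and $K>0$ we attach the quantities
\begin{gather*}
t_0=\frac{1-\tau^{p+1}}{(p+1)\|f\|_\infty},\qquad L=1+(p+1)K,\qquad \alpha=1+\frac pL,\qquad
\Gamma=\sqrt{\frac{(p+1)L}{pK\mu\beta^2}},\qquad A=\arctan\Gamma,\\
\delta=A(1+K)\sqrt{\frac{p+1}{pLK\mu}},\qquad
S=e^{-\frac{\pi^2t_0}{4(d_0+1)^2}}\Bigl[1-e^{-\frac{d_0(d_0-\beta)}{t_0}}\Bigr],\\
H=\inf_{0<s<1}\frac{\erf\bigl(\frac{2+\beta s}{2\sqrt{t_0}}\bigr)-\erf\bigl(\frac{\beta s}{2\sqrt{t_0}}\bigr)}{(1-s)^{p+1}},\qquad
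G=\inf_{0<s<1}\frac{\erf\bigl(\frac{2-(1-s)\delta}{2\sqrt{t_0}}\bigr)+\erf\bigl(\frac{(1-s)\delta}{2\sqrt{t_0}}\bigr)}
{(1+\Gamma^2)^{\alpha/2}\cos^\alpha(As)},
\end{gather*}
where $\erf x=\frac2{\sqrt\pi}\int_0^xe^{-s^2}ds$. Let $\cA$ be the set of those $(\tau,\beta,K)$ for which
\begin{equation}\label{adm}
\tau\ge\frac{\mu}{2\mu-\mu_1},\qquad K\ge\frac{p}{\mu\beta^2}-\frac1{p+1},\qquad \delta\le1.
\end{equation}
The threshold ratio $\rho=\rho(p,\mu,\|f\|_\infty,d_0,d)$ is defined by
\begin{equation}\label{rho}
\rho=\sup_{(\tau,\beta,K)\in\cA}\Bigl(1-\frac d\beta\Bigr)^{p+1}\eps,
\qquad\text{where }\ \eps=\frac{S\min\{H,G\}}{2(K+\tau^{-p})}.
\end{equation}
The following statement combines Theorems 1.1 and 1.2 of \cite{ES}.

\begin{theorem}[Esteve--Souplet]\label{main}
Assume \eqref{hyp} and $f\ge\mu$ in $(x_0-1,x_0+1)$. Then $\rho\in(0,1)$ and $T<\infty$.
Suppose that either
\begin{itemize}
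\item[(i)] $D=[x_0+1+d,R]$, or
\item[(ii)] $D=[x_1+1+d,x_0-1-d]$, where $|x_1|\le|x_0|$, $x_0-x_1>2(1+d)$ and $f\ge\mu$ in $(x_1-1,x_1+1)$.
\end{itemize}
If $f<\rho\mu$ in $D$, then $D$ contains no touchdown point.
\end{theorem}

The proof has a by-product, which appears to be new. We write $e^{t\Delta_\Omega}$ for the Dirichlet heat semigroup.

\begin{theorem}\label{free}
Let $f\not\equiv0$ and $\psi(t,\cdot)=e^{t\Delta_\Omega}f^{1/(p+1)}$. Then
\begin{equation}\label{freeest}
(1-u)^pu_t\ge\psi^{p+1}\quad\text{in }(0,T)\times\Omega.
\end{equation}
If $T<\infty$, every touchdown point $x\in\Omega$ satisfies $f(x)\ge\psi^{p+1}(T,x)$.
\end{theorem}

As $\psi>0$, this recovers the result of \cite{GS} quoted above, here in one dimension, with an explicit constant and no cut-off.

\begin{disc}
(a) Two steps are simpler than in \cite{ES}. The first is the type~I estimate.
There, the function $u_t-\eps\mu a(x)h(u)$ leads to a differential inequality for $a$ whose right-hand side is a
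supremum over $u$ involving $h'^2/(hh'')$. This supremum has to be analysed and the resulting equation solved
\cite[Lemmas 3.3, 3.6, 3.7]{ES}. We treat the two terms of $h(u)=(1-u)^{-p}+K$ separately.
The singular term is handled by convexity (Lemma~\ref{convex}), the other one is linear, and only Young's inequality remains.

The second is the no-touchdown criterion. In \cite[Lemma 4.1]{ES} it uses two barriers of product form, whose
error terms are absorbed by a small parameter. Lemma~\ref{crit} uses one barrier, which produces no error term.

(b) The plan of proving a type~I estimate and then comparing comes from \cite{GS,ES2,ES}, and the comparison of $u_t$ with
the nonlinearity goes back to Friedman and McLeod \cite{FM}.
The weight $a$ in \eqref{a} is the one found in \cite{ES}; it is built into the definitions of $H$ and $G$.
Weights equal to the $(p+1)$-th power of a harmonic function outside a ball occur in \cite{GS}.
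Lemma~\ref{time} is standard, and Lemma~\ref{heat} is a case of \cite[Proposition 7.1]{ES}, with a condensed version of its proof.
The convexity principle in Lemma~\ref{convex} is classical and underlies the heat flow proof of H\"older's inequality; see \cite{BB}.
Everything we need is proved below, apart from standard parabolic regularity and the maximum principle.

(c) We do not treat the further variants in \cite[Section 2]{ES}, which are based on other optimization problems.
\end{disc}

Section~2 contains the type~I estimate. The no-touchdown criterion and the proofs of both theorems are in Section~3.
An appendix gives the lower bound for the heat semigroup that accounts for the factor $S$.

\section{Type I estimate}

\subsection{The estimate}

For $(\tau,\beta,K)\in\cA$, put $\omega=A/\delta$ and
\begin{equation}\label{a}
a(r)=\left\{\begin{array}{ll}
(1+\Gamma^2)^{\alpha/2}\cos^\alpha\bigl(\omega(r-1+\delta)_+\bigr), & 0\le r\le1,\\[1mm]
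\bigl(1-\frac{r-1}{\beta}\bigr)^{p+1}, & 1<r\le1+\beta.
\end{array}\right.
\end{equation}

\begin{proposition}\label{typeI}
Assume \eqref{hyp} and let $(\tau,\beta,K)\in\cA$. If $|z|\le|x_0|$ and $f\ge\mu$ in $(z-1,z+1)$, then
\[
(1-u)^pu_t\ge\mu\eps\,a(|x-z|)\quad\text{for } t_0\le t<T,\ |x-z|\le1+\beta.
\]
\end{proposition}

\subsection{Basic computation}

Throughout, we write
\[
v=1-u\in(0,1],\qquad V=fv^{-p-1},\qquad \cP=\partial_t-\partial_{xx}-pV.
\]
Then $v_t-v_{xx}=-Vv$. Differentiating \eqref{pb} in time gives
\begin{equation}\label{ut}
\cP u_t=0,\qquad u_t=0\ \text{ on }\partial\Omega,\qquad u_t(0,\cdot)=f.
\end{equation}
Both $V$ and $u_t$ are bounded on $(0,T')\times\Omega$ for each $T'<T$.
Since $V\ge0$, the maximum principle gives $u_t\ge e^{t\Delta_\Omega}f\ge0$.

\begin{lemma}\label{convex}
For any positive function $\psi(t,x)$ of class $C^{1,2}$,
\[
\cP\bigl(\psi^{p+1}v^{-p}\bigr)\le(p+1)\psi^pv^{-p}(\psi_t-\psi_{xx}).
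\]
\end{lemma}

\begin{proof}
The function $\Theta=\psi^{p+1}v^{-p}$ is jointly convex in $(\psi,v)$, and the chain rule reads
\[
\frac{\Theta_t-\Theta_{xx}}{\Theta}=(p+1)\frac{\psi_t-\psi_{xx}}{\psi}-p\,\frac{v_t-v_{xx}}{v}
-p(p+1)\Bigl(\frac{\psi_x}{\psi}-\frac{v_x}{v}\Bigr)^2.
\]
The middle term equals $pV$ and the last one is nonpositive.
\end{proof}

We shall also need the usual bounds on $T$.

\begin{lemma}\label{time}
Let $\mu>\mu_1$ and $f\ge\mu$ in an interval $(z-1,z+1)\subset\Omega$. For any $\tau\in(0,1)$,
\[
t_0<T\le\overline T:=\frac{2}{(p+1)(2\mu-\mu_1)}\qquad\text{and}\qquad v(t_0,\cdot)\ge\tau.
\]
\end{lemma}

\begin{proof}
Comparison with $y'=\|f\|_\infty(1-y)^{-p}$, $y(0)=0$, gives $v^{p+1}\ge1-(p+1)\|f\|_\infty t$.
Hence $T>t_0$ and $v(t_0,\cdot)\ge\tau$.
Following Kaplan \cite{K}, let $m(t)=\frac\pi4\int_{-1}^1u(t,z+x)\cos\frac{\pi x}2\,dx\in[0,1)$.
Integration by parts and Jensen's inequality give $m'\ge\mu(1-m)^{-p}-\frac{\pi^2}4m$.
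As $m(1-m)^p\le p^p/(p+1)^{p+1}$, we get $(1-m)^pm'\ge\mu-\mu_1/2$, which integrates to $T\le\overline T$.
\end{proof}

\subsection{Proof of Proposition~\ref{typeI}}

Translate so that $z=0$. Then $\Omega\supset(-\ell,\ell)$ with $\ell=d_0+1$. We write $a$ for $a(|x|)$ and show that
\[
J:=u_t-\mu\eps\,a\,(v^{-p}+K)\ge0\quad\text{for } t_0\le t<T,\ |x|\le1+\beta,
\]
which implies the proposition.

\smallskip
\emph{Step 1: The weight.}
Since $\alpha=\frac{(p+1)(1+K)}{L}$ and $\omega^2=\frac{pLK\mu}{(p+1)(1+K)^2}$, we have
\begin{equation}\label{id}
\alpha\omega\Gamma=\frac{p+1}\beta,\qquad (1+K)\Bigl(1-\frac1\alpha\Bigr)=\frac p{p+1},\qquad (1+K)\alpha\omega^2=pK\mu.
\end{equation}
For $1-\delta<r<1$,
\[
\frac{a'}a=-\alpha\omega\tan\bigl(\omega(r-1+\delta)\bigr),\qquad
\frac{a''}a=\Bigl(1-\frac1\alpha\Bigr)\Bigl(\frac{a'}a\Bigr)^2-\alpha\omega^2.
\]
Now $\tan A=\Gamma$ and $\delta\le1$. So the first identity in \eqref{id} shows that $a(|x|)$ is $C^1$,
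and that $|a'/a|\le(p+1)/\beta$ for $r\le1$. Put
\[
X=\frac p{p+1}\Bigl(\frac{a'}a\Bigr)^2,\qquad Y=\frac{a''}a.
\]
For $r<1-\delta$ and for $r>1$, we read from \eqref{a} that $X=Y\ge0$.
For $1-\delta<r<1$, the other two identities and the condition on $K$ in \eqref{adm} give
\[
(1+K)Y+pK\mu=X\le\frac{p(p+1)}{\beta^2}\le\mu L=(1+K)\mu+pK\mu,
\]
so that
\begin{equation}\label{mid}
X-Y=K(Y+p\mu)\quad\text{and}\quad Y\le\mu\qquad\text{for }1-\delta<r<1.
\end{equation}

\emph{Step 2: $\cP J\ge0$.}
Apply Lemma~\ref{convex} to $\psi=a^{1/(p+1)}$, for which $(p+1)\psi''/\psi=Y-X$. We obtain
\[
\cP\bigl(a(v^{-p}+K)\bigr)\le aZ,\qquad Z=(X-Y)v^{-p}-KY-pKfv^{-p-1}.
\]
Clearly $Z\le0$ where $X=Y\ge0$. For $1-\delta<|x|<1$, we use \eqref{mid}, $f\ge\mu$ and $v\le1$ to get
\[
Z\le K\bigl[Y(v^{-p}-1)+p\mu(v^{-p}-v^{-p-1})\bigr]\le K\mu\,v^{-p-1}\bigl[(p+1)v-v^{p+1}-p\bigr]\le0,
\]
by Young's inequality. In view of \eqref{ut}, $\cP J\ge0$.

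\smallskip
\emph{Step 3: $J\ge0$ at $t=t_0$.} Let
\begin{equation}\label{Phi}
\Phi=e^{t\Delta_\R}\chi_{(-1,1)}=\frac12\Bigl[\erf\Bigl(\frac{1+x}{2\sqrt t}\Bigr)+\erf\Bigl(\frac{1-x}{2\sqrt t}\Bigr)\Bigr],
\qquad \Psi=e^{t\Delta_{(-\ell,\ell)}}\chi_{(-1,1)}.
\end{equation}
Both functions are even and nonincreasing in $|x|$.
The substitutions $r=1+\beta s$ and $r=1-(1-s)\delta$ show that $H$ and $G$ are the infima of $2\Phi(t_0,r)/a(r)$
over $(1,1+\beta)$ and $(1-\delta,1)$, respectively. As $a$ is constant on $[0,1-\delta]$, it follows that
$2\Phi(t_0,\cdot)\ge\min\{H,G\}\,a$ for $|x|\le1+\beta$.
On the same interval, $\Psi(t_0,\cdot)\ge S\,\Phi(t_0,\cdot)$ by Lemma~\ref{heat}, and $v(t_0,\cdot)\ge\tau$ by Lemma~\ref{time}.
Therefore, at $t=t_0$,
\[
u_t\ge\mu\Psi\ge\tfrac12\mu S\min\{H,G\}\,a=\mu\eps\,a\,(\tau^{-p}+K)\ge\mu\eps\,a\,(v^{-p}+K).
\]

Finally, $J=u_t\ge0$ for $|x|=1+\beta$, so $J\ge0$ by the maximum principle.
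The jumps of $a''$ cause no difficulty. Indeed $J$ is $C^1$ and piecewise $C^2$ in $x$,
so the usual proof applies with a one-sided second derivative at the minimum point. \qed

\section{Proof of Theorems~\ref{main} and \ref{free}}

Both proofs end with the following criterion. The interval $E$ may extend beyond $\Omega$, so that boundary points are covered too.

\begin{lemma}\label{crit}
Let $0<t_0<T<\infty$ and $\kappa>0$, and let $E=(\xi_1,\xi_2)$ be a bounded interval meeting $\Omega$. Assume that
\begin{itemize}
\item[(a)] $f\le\kappa$ in $E\cap\Omega$;
\item[(b)] $v^pu_t\ge\kappa$ on $[t_0,T)\times(\partial E\cap\Omega)$;
\item[(c)] $v^{p+1}(t_0,\cdot)>(p+1)\kappa(T-t_0)$ on $\overline E\cap\overline\Omega$.
\end{itemize}
Then $E$ contains no touchdown point.
\end{lemma}

\begin{proof}
Let $y(t)=1-[(p+1)\kappa(T-t)]^{1/(p+1)}$, which solves $y'=\kappa(1-y)^{-p}$.
Integrating (b) over $(t,T)$ gives $u\le y$ on $[t_0,T)\times(\partial E\cap\Omega)$.
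By (c), there is $\eta>0$ such that $0\le u(t_0,\cdot)\le y(t_0)-\eta$ in $E\cap\Omega$. Set
\[
w(t,x)=y(t)-\eta\,e^{-k^2(t-t_0)}\sin k(x-\xi_1),\qquad k=\frac{\pi}{\xi_2-\xi_1}.
\]
The subtracted term is a nonnegative solution of the heat equation in $E$. Hence, by (a),
\[
w_t-w_{xx}=\kappa(1-y)^{-p}\ge f(1-w)^{-p}\quad\text{in }(t_0,T)\times(E\cap\Omega).
\]
On $\partial E\cap\Omega$ we have $w=y\ge u$. At $t=t_0$ and on $\overline E\cap\partial\Omega$ we have $w\ge y(t_0)-\eta\ge u$.
By comparison, $u\le w\le1-\eta e^{-k^2T}\sin k(x-\xi_1)$ in $(t_0,T)\times(E\cap\Omega)$, and the sine is positive in $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{time} gives $T<\infty$. As $K\to\infty$,
\[
\delta\to\frac1{\sqrt{p\mu}}\arctan\frac{p+1}{\beta\sqrt{p\mu}}.
\]
By \eqref{hyp}, this limit is less than $1$ for $\beta$ close to $d_0$, and $\mu/(2\mu-\mu_1)<1$. So $\cA\ne\emptyset$.
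On $\cA$ we have $0<S<1$, $G>0$ and $0<H\le1$ (let $s\to0$). Thus $0<\eps<\tau^p/2$ and $0<\rho\le1/2$.

Since $D$ is compact, we can choose $(\tau,\beta,K)\in\cA$ such that
\[
\max_Df<\kappa:=\mu\eps\Bigl(1-\frac d\beta\Bigr)^{p+1}.
\]
For $d'\in(0,d)$, let $E=(x_0+1+d',R+1)$ in case (i) and $E=(x_1+1+d',x_0-1-d')$ in case (ii).
Then $D\subset E$, and it remains to check the hypotheses of Lemma~\ref{crit}.
Condition (a) holds for $d'$ close to $d$, by continuity of $f$.
Condition (b) follows from Proposition~\ref{typeI} with $z=x_0$ or $z=x_1$, because $\mu\eps\,a(1+d')\ge\kappa$.
For (c), Lemma~\ref{time} and the condition on $\tau$ in \eqref{adm} give $(p+1)\mu T\le2\tau$, whence
\[
(p+1)\kappa T\le2\tau\eps<\tau^{p+1}\le v^{p+1}(t_0,\cdot).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
By Lemma~\ref{convex}, $\cP(\psi^{p+1}v^{-p})\le0$. This function has the same initial and boundary values as $u_t$,
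so \eqref{ut} and the maximum principle give \eqref{freeest}.

Now suppose that $f(x)<\kappa<\kappa'<\psi^{p+1}(T,x)$ for some $x\in\Omega$.
Choose an open interval $E\subset\subset\Omega$ containing $x$, and $t_0\in(0,T)$, such that $f\le\kappa$ in $E$ and
$\psi^{p+1}\ge\kappa'$ on $[t_0,T]\times\overline E$. Then $v^pu_t\ge\kappa'$ on $[t_0,T)\times\overline E$.
This gives (b) in Lemma~\ref{crit} and, after integration in time, (c). So $x$ is not a touchdown point.
\end{proof}

\begin{remark}
The weight $a$ and Lemma~\ref{heat} are needed only to obtain the particular value \eqref{rho}.
Without them, the conclusion of Theorem~\ref{main} still follows, for any $\mu>\mu_1$ and $0<d<d_0$, with $\rho$ replaced by
\[
\rho_0=\min_{t_0\le t\le\overline T}\Psi^{p+1}(t,1+d),\qquad\text{where $t_0$ corresponds to }\tau^{p+1}=2^{-p}.
\]
Indeed, apply Lemma~\ref{crit} as above with $\kappa=\mu\rho_0$. Condition (b) follows from \eqref{freeest}, since
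$\psi^{p+1}(t,x)\ge\mu\Psi^{p+1}(t,x-z)$ for $|x-z|<\ell$. Condition (c) holds because $\rho_0<2^{-p-1}$ and $(p+1)\mu T<2$.
For $p=2$, however, $\rho_0<1/8$, while \eqref{rho} reaches about $0.17$ in the examples of \cite{ES}.
\end{remark}

\section{Appendix: A comparison estimate for the heat semigroup}

\begin{lemma}\label{heat}
Let $\ell>1$, $\lambda=\pi^2/(4\ell^2)$, and let $\Phi,\Psi$ be given by \eqref{Phi}. Then
\[
\Psi(t,x)\ge e^{-\lambda t}\Bigl[1-e^{-(\ell-1)(\ell-|x|)/t}\Bigr]\Phi(t,x),\qquad t>0,\ |x|\le\ell.
\]
\end{lemma}

\begin{proof}
Let $c(x)=\cos\frac{\pi x}{2\ell}$. Since $c$ and $\Phi$ are both nonincreasing in $|x|$,
\[
(\partial_t-\partial_{xx})(e^{-\lambda t}c\,\Phi)=-2e^{-\lambda t}c'\Phi_x\le0\quad\text{for }|x|<\ell.
\]
Hence $\Psi\ge e^{-\lambda t}c\,\Phi$, and in particular $\Psi(t,0)\ge e^{-\lambda t}\Phi(t,0)$.

For $0<x<\ell$, the function $W=\Phi(t,x)-\Phi(t,2\ell-x)$ is a nonnegative solution of the heat equation,
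so $e^{-\lambda t}W$ is a subsolution. It agrees with $\Psi$ at $t=0$ and at $x=\ell$, and we have just seen that it lies below $\Psi$ at $x=0$.
Thus $\Psi\ge e^{-\lambda t}W$.
Finally, for $|y|<1$,
\[
(2\ell-x-y)^2=(x-y)^2+4(\ell-x)(\ell-y)\ge(x-y)^2+4(\ell-1)(\ell-x).
\]
Inserting this in the Gaussian kernel gives $\Phi(t,2\ell-x)\le e^{-(\ell-1)(\ell-x)/t}\Phi(t,x)$.
This proves the estimate for $x\ge0$, and both sides are even.
\end{proof}

\end{document}
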